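# A short proof of the classification of generically stable measures in ACVF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Onshuus and Vicaría proved that, over a spherically complete model of ACVF, generic stability, stable domination and orthogonality to the value group are equivalent for invariant Keisler measures. When the value group is $\mathbb R$, they identified these measures on a projective variety with the Radon probability measures on its Berkovich space. We give short proofs of both theorems, based on an explicit formula for the valuation of a polynomial that holds almost everywhere for every invariant measure. The proofs also cover imaginary sorts and non-projective varieties.

## 1. Statements and previous work

Let $\mathbb U$ be a monster model of ACVF, with valued field $(K,v)$, residue field $k$ and value group $\Gamma$, where $v(0)=\infty\notin\Gamma$. Throughout, $M\prec\mathbb U$ is a small **spherically complete** model: every chain of closed balls of $M$ has nonempty intersection. "Definable" allows parameters from $\mathbb U$. "Conjugate" and "invariant" refer to $\operatorname{Aut}(\mathbb U/M)$.

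Let $X$ be an $M$-definable set, possibly in imaginary sorts. We use three Boolean algebras $\mathcal B_M\subseteq\mathcal B_k\subseteq\mathcal B_{\rm st}$ of subsets of $X$.

- $\mathcal B_M$ consists of the $M$-definable sets.
- $\mathcal B_k$ consists of the sets $f^{-1}(E)$, where $f:X\to k^m$ is $M$-definable and $E\subseteq k^m$ is definable.
- $\mathcal B_{\rm st}$ is generated by the sets $f^{-1}(E)$, where $f$ is an $M$-definable partial map to a finite product of $M$-definable stable, stably embedded sets, and $E$ is a definable subset of that product.

A *global measure* is a finitely additive probability measure on the definable subsets of $X$. A *measure over $M$* is one on $\mathcal B_M$. As in [HPS, OV], an invariant global measure $\mu$ is:

- *stably dominated* if it is the only global extension of $\mu|_{\mathcal B_{\rm st}}$;
- *generically stable* if it is definable over $M$ (each map $\operatorname{tp}(c/M)\mapsto\mu(\theta(x,c))$ is continuous) and finitely satisfiable in some small model $M'\supseteq M$ (each set of positive measure has an $M'$-point);
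- *orthogonal to $\Gamma$* if, for every finite tuple $e$ from $\Gamma$, the measure $\mu|_{\mathcal B_M}$ extends uniquely to the $Me$-definable sets.

We add a one-dimensional condition. An *$M$-interval* is an open interval of $\Gamma$ with endpoints in $\Gamma(M)\cup\{\pm\infty\}$. A measure $\lambda$ over $M$ is *gap-free* if, for every $M$-definable $h:X\to\Gamma$ and every $\gamma\in\Gamma\setminus\Gamma(M)$,
$$\inf\{\lambda(h^{-1}(I)) : I \text{ is an $M$-interval containing }\gamma\}=0 .$$

**Theorem A.** *For an invariant global measure $\mu$ on $X$, the following are equivalent.*

1. *$\mu$ is stably dominated.*
2. *$\mu$ is generically stable.*
3. *$\mu$ is orthogonal to $\Gamma$.*
4. *$\mu|_{\mathcal B_M}$ is gap-free.*

*In that case $\mu$ is the only global extension of $\mu|_{\mathcal B_k}$.*

When $X$ is a variety and $\Gamma(M)=\mathbb R$, each $D\in\mathcal B_M$ determines a Borel subset $D^{\rm an}$ of the Berkovich space $X^{\rm an}$, cut out by the same valuation inequalities (see §5).

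**Theorem B.** *Suppose that $\Gamma(M)=\mathbb R$ and that $X$ is a variety over $M$. For each Radon probability measure $\nu$ on $X^{\rm an}$ there is exactly one invariant global measure $\mu_\nu$ on $X$ with*
$$\mu_\nu(D)=\nu(D^{\rm an})\qquad\text{for all } D\in\mathcal B_M .$$
*The map $\nu\mapsto\mu_\nu$ is a bijection onto the invariant generically stable measures on $X$. Dirac measures correspond to types.*

### Previous results

For types, these results are due to Haskell–Hrushovski–Macpherson [HHM] and Hrushovski–Loeser [HL]. Gannon and Ye [GY] raised the question of domination for generically stable measures in ACVF. Onshuus and Vicaría [OV, Theorems 1.1 and 1.2] proved the equivalence of (1)–(3), and Theorem B for projective $X$, with the same bijection. Their proof of (3)⇒(1) is written for valued-field variables. I know of no other proof of either theorem.

### What is new

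The main contribution is the simpler proof.

| Step | Tools in [OV] | Tool here |
|---|---|---|
| (2)⇒(3) | Distality, strong honest definitions, elementary extensions of pairs | The distribution function of one map to $\Gamma$ |
| (3)⇒(1) | The domination theorem of [HHM], forking in NIP theories, a covering of the support | An explicit description of cancellation in a sum |
| Radon to Keisler | A smoothness theorem in $(\mathbb R\cup\{\infty\})^n$, using Marker–Steinhorn and induction on dimension | Countable additivity along shrinking intervals |
| Keisler to Radon | The converse of that theorem, Payne's limit theorem, embedding of definable spaces, Prokhorov's theorem | One continuous standard part map |

Condition (4), the treatment of imaginary sorts and the removal of projectivity are by-products. No result of [OV] is used. Their auxiliary o-minimal Theorem 1.3 is not needed and is not reproved.

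Several ideas are borrowed. Approximation by subalgebras goes back to Keisler [K], and our proof of (1)⇒(2) follows the idea in [OV]. Separated bases also underlie the domination theorem of [HHM]. Lemma 3 adapts a familiar argument for Zariski closed sets, using a chain condition as in [PS]. Standard parts of measures appear in [S1, Proposition 5.5] and [OV].

## 2. Standard facts

Since $M$ is a model, a definable set with finitely many conjugates is $M$-definable, and a nonempty $M$-definable set has an $M$-point. We also use the following classical facts.

**(F1) Quantifier elimination** (Robinson; see [HHM, Chapter 7]). If $A\subseteq K$ is a subfield, every $A$-definable subset of $K^n$ is a Boolean combination of sets $\{v(P)\le v(Q)\}$ with $P,Q\in A[x]$.

**(F2) The sorts $k$ and $\Gamma$** [HHM, Chapter 7]. Over $M$, they are a pure algebraically closed field and a pure divisible ordered abelian group. Both are stably embedded and eliminate imaginaries. Thus, for a small set $A\supseteq M$ of imaginaries, the $A$-definable subsets of $k^m$ are definable in the field over $k(A)=k\cap\operatorname{dcl}(A)$. Likewise, those of $\Gamma^m$ are definable in the ordered group over $\Gamma(A)=\Gamma\cap\operatorname{dcl}(A)$.

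**(F3) Extension of measures** [LM]. Let $\mathcal A\subseteq\mathcal B$ be algebras of sets. A finitely additive probability measure on $\mathcal A$ extends to $\mathcal B$. The values of its extensions at a given $D\in\mathcal B$ fill the closed interval between the inner and outer measures of $D$.

**(F4) Stable formulas.** Let $\varphi(x,y)$ be a stable formula over $M$. Every global $\varphi$-type is definable, and if it is definable over $M$ then it is finitely satisfiable in $M$ [P, Chapter 1]. On the algebra generated by the instances of $\varphi$, every global measure is a countable convex combination of $\varphi$-types [K, Lemma 1.7].

Given a global measure $\mu$ and an algebra $\mathcal A$ of definable sets, call a definable set $D$ *$\mathcal A$-approximable* if for each $\varepsilon>0$ there are $D_-,D_+\in\mathcal A$ with
$$D_-\subseteq D\subseteq D_+\quad\text{and}\quad\mu(D_+\setminus D_-)<\varepsilon .$$
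These sets form a Boolean algebra. By (F3), $\mu|_{\mathcal A}$ extends uniquely to a larger algebra of definable sets exactly when all members of that algebra are $\mathcal A$-approximable.

A *half-space* is a set $\{x\in X:h(x)<\gamma\}$, where $h:X\to\Gamma$ is $M$-definable and $\gamma\in\Gamma$. We write "$M\Gamma$-definable" and "$Mk\Gamma$-definable" for definability over $M\cup\Gamma$ and over $M\cup k\cup\Gamma$.

**Lemma 1.** *Every $M\Gamma$-definable subset of $X$ is a Boolean combination of half-spaces and members of $\mathcal B_M$. Every $Mk\Gamma$-definable subset is a Boolean combination of half-spaces and members of $\mathcal B_k$.*

*Proof.* Let $a\in X$, $d\in k^m$ and $e\in\Gamma^l$. A definable map $k^m\to\Gamma$ has finite image, since otherwise the order on $\Gamma$ would make $k$ unstable. As $\Gamma$ is linearly ordered, it follows that $\Gamma(Mad)=\Gamma(Ma)$.

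By (F2), $\operatorname{tp}(a,d,e/M)$ is therefore determined by $\operatorname{tp}(a/M)$, the field type of $d$ over $k(Ma)$, and the ordered group type of $e$ over $\Gamma(Ma)$. So it is determined by the truth values of the formulas
$$\psi(x),\qquad Q(f(x),y)=0,\qquad h(x)<\ell(z).$$
Here $\psi$, $f:X\to k^s$ and $h:X\to\Gamma$ are defined over $M$, while $Q$ is an integer polynomial and $\ell$ is an integer linear form.

By compactness, every formula in $(x,y,z)$ over $M$ is a Boolean combination of these. Substituting parameters for $y,z$ gives the second assertion. When $y$ is empty, it gives the first. ∎

## 3. Cancellation has measure zero

The next lemma is classical; see [HHM, Chapter 12] or [H, Lemma 2.6]. We include its proof because it is our only use of spherical completeness.

**Lemma 2.** *Every finite-dimensional $M$-subspace $V\subseteq K$ has a basis $b_1,\dots,b_r$ such that:*

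- *(a) $v(\sum_i m_ib_i)=\min_i v(m_ib_i)$ for all $m_i\in M$;*
- *(b) each $v(b_i/b_j)$ is either $0$ or outside $\Gamma(M)$.*

*Proof.* Suppose that $b_1,\dots,b_s$ satisfy (a) and span $W\ne V$. Take $c\in V\setminus W$. The sets
$$B_w=\{u\in W:v(c-u)\ge v(c-w)\}=\{u\in W:v(u-w)\ge v(c-w)\},\qquad w\in W,$$
form a chain. By (a), each is in coordinates a product of sets $\{m\in M:v(m-m_0)\ge\gamma\}$, with $m_0\in M$ and $\gamma\in\Gamma$.

A chain of such subsets of $M$ has nonempty intersection. This is clear if it has a least member. Otherwise it follows from spherical completeness, because between two members $B'\subsetneq B$ lies a closed ball of $M$: take the smallest one containing a chosen point of $B'$ and a chosen point of $B\setminus B'$.

So there is $w_0\in\bigcap_w B_w$. Put $b_{s+1}=c-w_0$. For all $w\in W$ we have $v(b_{s+1}+w)\le v(b_{s+1})$, and hence $v(b_{s+1}+w)=\min(v(b_{s+1}),v(w))$. This proves (a) by induction. Rescaling the $b_i$ by elements of $M^\times$ gives (b). ∎

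Call a definable set *thin* if it has no $M$-point and every intersection of its conjugates equals a finite subintersection.

**Lemma 3.** *A thin set $N$ is null for every invariant global measure $\mu$.*

*Proof.* Suppose that $\mu(N)>0$. Finite intersections of conjugates of $N$ satisfy the descending chain condition, so among those of positive measure there is a minimal one, $W$. Every conjugate of $W$ is also minimal and has the same measure.

By minimality, distinct conjugates of $W$ meet in null sets. So there are finitely many of them, and $W$ is $M$-definable. Being nonempty, $W$ has an $M$-point. This point lies in a conjugate of $N$, hence in $N$, a contradiction. ∎

The following proposition is the main step.

**Proposition 4.** *For every definable $D\subseteq X$ there is a thin set $N\subseteq X$ such that $N$ and $D\setminus N$ are $Mk\Gamma$-definable. If $X\subseteq K^n$, we can also arrange that $D$ agrees outside $N$ with an $M\Gamma$-definable set.*

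*Proof.* Suppose first that $X\subseteq K^n$. By (F1), $D$ is defined by comparing the valuations of finitely many polynomials over $K$. Apply Lemma 2 to the $M$-span of $1$ and their coefficients. Write each of these polynomials as
$$P=\sum_i b_iP_i,\qquad P_i\in M[x].$$
Define $M$-definable maps $h_{ij}:X\to\Gamma$ and $f_{ij}:X\to k$ by
$$h_{ij}=v(P_i/P_j),\qquad f_{ij}=\operatorname{res}(P_i/P_j),$$
with value $0$ wherever the expression does not give an element of $\Gamma$ or $k$, respectively. Let $N$ be the union, over all these $P$, of the solution sets of the following equations:
$$h_{ij}(x)=v(b_j/b_i)\qquad\text{(one for each pair with } v(b_i)\ne v(b_j)), \tag{i}$$
$$1+\sum_{i\ne j,\ v(b_i)=v(b_j)}\operatorname{res}(b_i/b_j)\,f_{ij}(x)=0\qquad\text{(one for each } j). \tag{ii}$$
Clearly $N$ is $Mk\Gamma$-definable.

*The set $N$ is thin.* No $M$-point satisfies (i), by Lemma 2(b). No $M$-point satisfies (ii): lifting the $f_{ij}(x)$ to $m_i\in M$ would give $v(b_j+\sum_{i\neq j} m_ib_i)>v(b_j)$, contrary to Lemma 2(a).

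For the chain condition, collect all the $f_{ij}$ and $h_{ij}$ into one $M$-definable map $X\to k^s\times\Gamma^s$. Give $k^s$ the Zariski topology and each copy of $\Gamma$ the cofinite topology. The product is Noetherian, being a finite product of Noetherian spaces. Every conjugate of $N$ is the preimage of a closed set under this one map, so the chain condition holds.

*Outside $N$ there is no cancellation.* We claim that
$$v(P(x))=\min_i\bigl(v(b_i)+v(P_i(x))\bigr)\qquad\text{for } x\in X\setminus N. \tag{$*$}$$
This is trivial if all $P_i(x)$ vanish. Otherwise choose $j$ attaining the minimum and write
$$\frac{P(x)}{b_jP_j(x)}=1+\sum_{i\ne j}\frac{b_i}{b_j}\cdot\frac{P_i(x)}{P_j(x)} .$$
Every term has nonnegative valuation. Since (i) fails, the terms with $v(b_i)\ne v(b_j)$ have positive valuation. So the residue of this element is the left side of (ii), which is nonzero. This proves $(*)$.

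In the definition of $D$, replace each $v(P(x))$ by the right side of $(*)$. The resulting set is defined over $M$ and the $v(b_i)$, and agrees with $D$ outside $N$. This finishes the case $X\subseteq K^n$.

For general $X$, choose an $M$-definable surjection $\pi:Y\to X$ with $Y\subseteq K^n$. Let $N'\subseteq Y$ be the thin set obtained for $\pi^{-1}(D)$, and put
$$N=\{a\in X:\pi^{-1}(a)\subseteq N'\}.$$
The operation $N'\mapsto N$ commutes with intersections and conjugation, and $M$-points of $X$ lift to $M$-points of $Y$. So $N$ is thin. Both $N$ and $D\setminus N=\pi(\pi^{-1}(D)\setminus N')$ are $Mk\Gamma$-definable. ∎

## 4. Proof of Theorem A

**(2)⇒(4).** Let $\mu$ be finitely satisfiable in the small model $M'\supseteq M$. Fix an $M$-definable $h:X\to\Gamma$, an element $\gamma\in\Gamma\setminus\Gamma(M)$ and $\varepsilon>0$. Put $F(t)=\mu(h<t)$.

Since $\mu$ is definable, $|F-F(\gamma)|<\varepsilon/2$ on some $M$-definable set containing $\gamma$. By o-minimality of $\Gamma$, that set contains an $M$-interval $I\ni\gamma$. By saturation, choose $s<t$ in $I$ with $I\cap\Gamma(M')\subseteq[s,t)$. The set $h^{-1}(I\setminus[s,t))$ has no $M'$-point, so it is null. Hence
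$$\mu(h^{-1}(I))=F(t)-F(s)<\varepsilon .$$

**(4)⇒(3).** A half-space $\{h<\gamma\}$ with $\gamma\in\Gamma(M)$ lies in $\mathcal B_M$. If $\gamma\notin\Gamma(M)$, each $M$-interval $I=(\alpha,\beta)$ containing $\gamma$ gives
$$\{h\le\alpha\}\subseteq\{h<\gamma\}\subseteq\{h<\beta\},$$
and the outer two sets differ by $h^{-1}(I)$. So by (4) every half-space is $\mathcal B_M$-approximable. By Lemma 1, so is every $M\Gamma$-definable set. This gives (3).

**(3)⇒(1).** By (3) and (F3), every half-space is $\mathcal B_M$-approximable. By Lemma 1, every $Mk\Gamma$-definable set is then $\mathcal B_k$-approximable.

Given a definable $D$, take $N$ from Proposition 4. Then
$$D\setminus N\subseteq D\subseteq (D\setminus N)\cup N .$$
The outer two sets are $\mathcal B_k$-approximable, and they have the same measure by Lemma 3. So $D$ is $\mathcal B_k$-approximable. Thus $\mu$ is the only global extension of $\mu|_{\mathcal B_k}$, and hence of $\mu|_{\mathcal B_{\rm st}}$.

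**(1)⇒(2).** First let $\varphi(x,y)$ be a stable formula over $M$. By (F4), on its instances $\mu=\sum_i r_i\delta_{p_i}$, with distinct $\varphi$-types $p_i$ and weights $r_i>0$. Automorphisms over $M$ permute the $p_i$ and preserve their weights. So each $p_i$ has finitely many conjugates, and its definition is over $M$. Consequently:

- every instance of $\varphi$ of positive measure has an $M$-point, by (F4);
- $\mu(\varphi(x,d))$ is continuous in $\operatorname{tp}(d/M)$, by uniform convergence of the sum.

Every member of $\mathcal B_{\rm st}$ is an instance of a stable formula over $M$. Indeed, this holds for the generators, and stable formulas are closed under Boolean combinations.

Now assume (1), so that every definable set is $\mathcal B_{\rm st}$-approximable. A set of positive measure contains a member of $\mathcal B_{\rm st}$ of positive measure, and so has an $M$-point. Thus $\mu$ is finitely satisfiable in $M$.

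For definability, suppose that $\mu(\theta(x,c))<r$. Choose a stable $\varphi$ over $M$ and a parameter $d$ such that $\theta(x,c)$ implies $\varphi(x,d)$ and $\mu(\varphi(x,d))<r$. Choose $\eta\in\operatorname{tp}(d/M)$ such that $\mu(\varphi(x,d'))<r$ whenever $\eta(d')$ holds. The formula
$$\exists y\,\bigl(\eta(y)\wedge\forall x\,(\theta(x,w)\to\varphi(x,y))\bigr)$$
belongs to $\operatorname{tp}(c/M)$ and forces $\mu(\theta(x,w))<r$. This proves upper semicontinuity. Applying it to $\neg\theta$ gives continuity. ∎

The same proof applies to measures in a small infinite tuple of variables, since each formula involves only finitely many of them.

## 5. Proof of Theorem B

Now $\Gamma(M)=\mathbb R$, and $X$ is a separated variety over $M$. Partition $X$ into finitely many locally closed affine subvarieties $X_i$. This identifies $X$ with an $M$-definable subset of some $K^n$.

Recall the Berkovich space [B]. For an affine variety $Y$, the space $Y^{\rm an}$ consists of the maps $\xi:M[Y]\to\mathbb R\cup\{\infty\}$ extending $v|_M$ and satisfying
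$$\xi(fg)=\xi(f)+\xi(g),\qquad \xi(f+g)\ge\min(\xi(f),\xi(g)).$$
It has the topology of pointwise convergence. The Hausdorff space $X^{\rm an}$ is obtained by gluing over affine open subsets, and is the disjoint union of the locally closed subspaces $X_i^{\rm an}$. A finite Borel measure is *Radon* if it is inner regular with respect to compact sets.

A point $\xi\in Y^{\rm an}$ defines a real valuation on the fraction field of $M[Y]/\xi^{-1}(\infty)$. Embedding this valued field in $K$ over $M$ gives $a_\xi\in Y$ with $v(f(a_\xi))=\xi(f)$ for all $f$. By (F1), $\operatorname{tp}(a_\xi/M)$ depends only on $\xi$. For $D\in\mathcal B_M$ put
$$D^{\rm an}=\{\xi\in X^{\rm an}:a_\xi\in D\}.$$
This operation respects Boolean combinations. On an affine piece, $\{v(f)\le v(g)\}^{\rm an}$ is closed, so every $D^{\rm an}$ is Borel by (F1). Hence each Radon probability measure $\nu$ defines a measure over $M$ by $\lambda_\nu(D)=\nu(D^{\rm an})$.

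We show that both sides of Theorem B correspond to the gap-free measures over $M$.

**Step 1. A gap-free measure $\lambda$ has exactly one invariant global extension, and this extension is generically stable.**

Regard $\mathcal B_M$ as an algebra of subsets of $X(M)$. By (F3), extend $\lambda$ to a finitely additive measure $\bar\lambda$ on all subsets of $X(M)$. Then $D\mapsto\bar\lambda(D\cap X(M))$ is an invariant global extension of $\lambda$.

By Theorem A, every invariant extension is generically stable and orthogonal to $\Gamma$. So any two of them agree on $M\Gamma$-definable sets. By Proposition 4 and Lemma 3, they agree on all definable sets.

**Step 2. Each $\lambda_\nu$ is gap-free.**

Let $h:X\to\Gamma$ be $M$-definable. The field $M(a_\xi)^{\rm alg}$ is an elementary submodel with value group $\mathbb R$, so $h(a_\xi)\in\mathbb R$ for every $\xi$.

An element $\gamma\in\Gamma\setminus\mathbb R$ lies in all members of a decreasing sequence $(I_n)$ of one of the forms
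$$(n,+\infty),\qquad(-\infty,-n),\qquad(r,r+1/n),\qquad(r-1/n,r),$$
where $r\in\mathbb R$. No real number lies in every $I_n$. So the sets $(h^{-1}(I_n))^{\rm an}$ decrease to the empty set, and their $\nu$-measures tend to $0$.

**Step 3. The measure $\lambda_\nu$ determines $\nu$.**

By the definition of the topology, the open sets of the form $D^{\rm an}$ form a basis, which is closed under finite unions. So if a compact set $C$ lies in an open set $O$, then $C\subseteq D^{\rm an}\subseteq O$ for some $D\in\mathcal B_M$. Therefore
$$\nu(O)=\sup\{\lambda_\nu(D):D\in\mathcal B_M,\ D^{\rm an}\subseteq O\}.$$
A Borel probability measure is determined by its values on open sets.

**Step 4. Every gap-free $\lambda$ equals $\lambda_\nu$ for some Radon probability measure $\nu$.**

The measure $\lambda$ is a convex combination of its normalized restrictions to the $X_i$ of positive measure. These restrictions are gap-free, and a Radon measure on $X_i^{\rm an}$ is also one on $X^{\rm an}$. So we may assume that $X$ is closed in $\mathbb A^n$.

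Let $S$ be the Stone space of types over $M$ in $X$. As usual [S2, §7.1], $\lambda$ extends from the clopen sets $[D]$ to a Radon measure $\tilde\lambda$ on $S$. Gap-freeness at the four cuts $\pm\infty$ and $0^\pm$ gives:

> (†) For each $M$-definable $h:X\to\Gamma$ and for $\tilde\lambda$-almost every $\operatorname{tp}(a/M)$, the element $h(a)$ is neither infinite nor a nonzero infinitesimal.

We apply this to valuations of regular functions and of their quotients, set to $0$ where they do not give an element of $\Gamma$.

Let $S_0\subseteq S$ be the open set of types whose coordinates have valuation bounded below by a real number. It has full measure by (†). Define
$$\rho:S_0\to X^{\rm an},\qquad \rho(\operatorname{tp}(a/M))(f)=\operatorname{st}v(f(a)),$$
where $\operatorname{st}\gamma=\sup\{r\in\mathbb R:r\le\gamma\}\in\mathbb R\cup\{\infty\}$.

This map is well defined: each $v(f(a))$ is bounded below by a real number, and on such elements $\operatorname{st}$ is additive, monotone and the identity on $\mathbb R$. It is continuous, since $\operatorname{st}v(f(a))>r$ holds exactly when $v(f(a))>r'$ for some real $r'>r$, and similarly for $<$. So $\nu=\rho_*(\tilde\lambda|_{S_0})$ is a Radon probability measure, being a continuous image of one.

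It remains to show that $[D]$ and $\rho^{-1}(D^{\rm an})$ differ by a null set for each $D\in\mathcal B_M$. This property is preserved by Boolean combinations, so by (F1) we may take $D=\{v(f)\le v(g)\}$.

Monotonicity gives $[D]\cap S_0\subseteq\rho^{-1}(D^{\rm an})$. If $\operatorname{tp}(a/M)\in\rho^{-1}(D^{\rm an})\setminus[D]$, then $v(g(a))<v(f(a))$, and these two values have the same standard part. There are two cases.

- If that standard part is $\infty$, then $v(g(a))$ is an infinite element of $\Gamma$.
- If it is real, then $v(f(a)/g(a))$ is a positive infinitesimal.

Both events are null by (†). Hence $\nu(D^{\rm an})=\lambda(D)$.

**Conclusion.** By Steps 2–4, $\nu\mapsto\lambda_\nu$ is a bijection from Radon probability measures to gap-free measures over $M$. By Step 1 and Theorem A, restriction is a bijection from invariant generically stable measures to the same set. Together with the uniqueness in Step 1, this gives the stated bijection.

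If $\nu=\delta_\xi$, we may take $\bar\lambda$ in Step 1 to be an ultrafilter. So $\mu_\nu$ is a type, namely the generically stable extension of $\operatorname{tp}(a_\xi/M)$. Conversely, if $\lambda$ is a type, then $\tilde\lambda$ is a Dirac measure, and so is its image in Step 4. ∎
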